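\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\hbbeta}{\hat{\bm{\beta}}}
\newcommand{\hbeta}{\hat{\beta}}
\newcommand{\bveps}{\bm{\varepsilon}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
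\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{condA}{Condition (A)}
\newtheorem*{condB}{Condition (B$'$)}
\newtheorem*{condC}{Condition (C$'$)}

\title{A short proof of the oracle property of the\\ sparse Laplacian shrinkage estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle property of the sparse
Laplacian shrinkage (SLS) estimator of Huang, Ma, Li and Zhang, including the
nonconvex case with $p\gg n$. Under a sparse Riesz condition, the SLS estimator
selects the true model and equals the oracle estimator if and only if the oracle
estimator has full support on that model and satisfies the first-order
conditions. This deterministic fact follows from one eigenvalue inequality and
the connectedness of an interval. A union bound then gives the oracle property,
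under weaker requirements on sparsity, concavity and signal strength than the
original ones. The original lower bound on the penalty level is insufficient as
printed. We show this by counterexamples and correct it. With that one
correction, the original theorem for the nonconvex case is a corollary of ours.
\end{abstract}

\section{Introduction}

Concave penalties are used in high-dimensional regression to select variables
without the bias of the LASSO [Tibshirani (1996)]. The best known are the SCAD
penalty [Fan and Li (2001)] and the minimax concave penalty [MCP, Zhang (2010)].
When the predictors are linked by a graph, a Laplacian quadratic can be added to
smooth the coefficients along its edges [Li and Li (2008)]. Huang, Ma, Li and
Zhang (2011), referred to as HMLZ below, combined this quadratic with the MCP to
form the sparse Laplacian shrinkage (SLS) estimator. Their main result says that,
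with high probability, it equals the oracle estimator computed from the true
support.

It is easy to find conditions under which the oracle estimator is a critical
point of the penalized loss. If the loss is strictly convex, nothing more is
needed. Otherwise there may be many critical points, and the estimator is defined
by following a path of them from the origin. The difficulty is to show that this
path arrives at the oracle. HMLZ do so by appealing to the proof of Theorem~5 of
Zhang (2010). That argument bounds the number of false positives along the path
in terms of the largest projection of the noise over all submodels of a given
size. The bound applies at an inflated penalty level, and the path must then be
followed from there to the level of interest.

False positive bounds of this kind go back to Zhang and Huang (2008), who
introduced the sparse Riesz condition (SRC). Bellec and Zhang (2021, 2022) gave
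deterministic versions for the LASSO. These require a margin between the noise
and the penalty level, and they diverge as the margin closes. Zhang and Zhang
(2012) related sparse local solutions to the global one. Feng and Zhang (2019)
treated all local solutions connected to the origin, under a restricted
eigenvalue condition in place of the SRC. Fan, Xue and Zou (2014) and Wang, Liu
and Zhang (2014) proved oracle properties for the outputs of other algorithms.
Among these works, Zhang (2010) is the closest to ours. We take from it the
overall plan: keep the path sparse by continuity, and then use convexity on sparse
models.

We replace the false positive bound by a more elementary one. Suppose that the
oracle is critical at level $\lam_1$, and compare it with a critical point at
level $\lam_1+\delta$. Each true variable contributes at most a constant times
$\delta^2$ to a certain quadratic form, while each false variable uses up at
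least $\delta^2$. The factor $\delta^2$ cancels, so the number of false variables
is bounded all the way down to $\lam_1$. This has three consequences.

\begin{itemize}
\item First, the proof becomes short. Its deterministic part, Lemma~\ref{lem} and
the proof of Theorem~\ref{thm2}, takes less than a page and quotes no result on
penalized regression. It needs no projections of the noise, no second penalty
level, no piecewise linearity of the path and no exclusion of ties.

\item Second, the conclusion is stronger. We determine exactly the event on which
the SLS estimator recovers the oracle. We have not found this characterization in
the literature, even for the MCP without a Laplacian term.

\item Third, the characterization shows that the theorems of HMLZ are false as
printed, and how to repair them. In their nonconvex theorem only the lower bound
on the penalty level has to change. Their convex theorem also needs a change in
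the condition on signal strength.
\end{itemize}

Section~\ref{sec2} recalls the estimator. Section~\ref{sec3} states the oracle
properties, derives the corrected theorem of HMLZ and gives the counterexamples.
Section~\ref{sec4} contains some remarks. All proofs are collected in the
Appendix.

\section{The estimator and its solution path}\label{sec2}

Let $\by=X\bbeta^o+\bveps$, where $X=(\bx_1,\ldots,\bx_p)$ is a fixed $n\times p$
matrix with $\|\bx_j\|^2=n$. Let $L$ be the Laplacian of a signed graph on the
predictors. Its only property used in the proofs is that it is symmetric and
positive semidefinite. Fix $\lam_1>0$, $\lam_2\ge0$ and $\gamma>0$. The SLS
criterion at penalty level $\lam>0$ is
\begin{equation}\label{M}
M(\bb;\lam)=\frac{1}{2n}\|\by-X\bb\|^2
+\sum_{j=1}^p\int_0^{|b_j|}(\lam-x/\gamma)_+\,dx+\frac{\lam_2}{2}\bb'L\bb .
\end{equation}
The level of interest is $\lam=\lam_1$. Put
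\[
\Sigma=X'X/n,\qquad G=\Sigma+\lam_2L,\qquad \bz=X'\by/n,\qquad \br(\bb)=\bz-G\bb .
\]
We call $\bb$ \emph{critical at level $\lam$} if
\begin{equation}\label{KKT}
r_j(\bb)=\sgn(b_j)(\lam-|b_j|/\gamma)_+\ \text{ when } b_j\neq0,\qquad
|r_j(\bb)|\le\lam\ \text{ when } b_j=0 .
\end{equation}
Every local minimizer of $M(\cdot\,;\lam)$ is critical. At a critical point,
\begin{equation}\label{KKT2}
|r_j(\bb)|\le(\lam-|b_j|/\gamma)_+\ \text{ for all } j,\qquad
|r_j(\bb)|+|b_j|/\gamma\ge\lam\ \text{ when } b_j\ne0 .
\end{equation}

We call $\hbbeta$ a \emph{path solution} if there is a continuous curve
$(\lam(t),\bb(t))$, $0\le t\le1$, with $\bb(t)$ critical at level $\lam(t)$, such
that
\begin{equation}\label{path}
\bb(0)=\bzero,\qquad \lam(t)>\lam_1\ \text{ for } t<1,\qquad
\lam(1)=\lam_1,\qquad \bb(1)=\hbbeta .
\end{equation}
The function $\lam(t)$ need not be monotone.

In the nonconvex case, HMLZ define their estimator as the MC$+$ estimator for data
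with Gram matrix $G$ and cross-product vector $\bz$. By definition
[Zhang (2010), equations (2.6)--(2.8)], this is the point at which a continuous
path of critical points, started at the origin, first reaches a level no greater
than $\lam_1$. It is therefore a path solution. (If the path starts at or below
$\lam_1$, the estimator is $\bzero$, and the curve $(\lam_1+1-t,\bzero)$ satisfies
(\ref{path}).) Our results hold for every path solution.

\section{Oracle properties}\label{sec3}

Let $\cO=\supp(\bbeta^o)$, $d^o=|\cO|$ and $\beta_*=\min_{j\in\cO}|\beta^o_j|$.
Subscripts denote subvectors and submatrices, with $G_B=G_{B,B}$. Conditions
indexed by an empty set are void. The matrix $G_\cO$ is positive definite under
each of the conditions below. The oracle estimator $\hbbeta^o$ and its target
$\bbeta^*$ vanish outside $\cO$ and satisfy
\[
\hbbeta^o_\cO=G_\cO^{-1}\bz_\cO,\qquad
\bbeta^*_\cO=G_\cO^{-1}\Sigma_\cO\bbeta^o_\cO .
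\]
Write $\bg=\br(\hbbeta^o)$, so that $\bg_\cO=\bzero$. By (\ref{KKT}), the oracle
has support $\cO$ and is critical at level $\lam_1$ exactly on the event
\begin{equation}\label{Omega}
\Omega=\bigl\{|g_j|\le\lam_1\text{ for all } j\notin\cO,\quad
|\hbeta^o_j|\ge\gamma\lam_1\text{ for all } j\in\cO\bigr\}.
\end{equation}

As in HMLZ, let $v_j$, $j\in\cO$, be the diagonal entries of
$G_\cO^{-1}\Sigma_\cO G_\cO^{-1}$, and let
\[
C_1=\|G_\cO^{-1}L_\cO\bbeta^o_\cO\|_\infty,\qquad
C_2=\|(G_{\cO^c,\cO}G_\cO^{-1}L_\cO-L_{\cO^c,\cO})\bbeta^o_\cO\|_\infty .
\]
We need one more constant, which measures the noise in $\bg$:
\begin{equation}\label{s}
s=\max_{j\notin\cO}\|\bw_j\|/\sqrt n,\qquad
\bw_j=\bx_j-X_\cO G_\cO^{-1}G_{\cO,j}.
\end{equation}
The assumption on the errors is that of HMLZ.

\begin{condA}
There are $\sigma>0$ and $\eps\in(0,1/3)$ such that
$\rP(\bu'\bveps>\sigma t)\le e^{-t^2/2}$ for all unit vectors $\bu$ and all
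$0<t\le\sqrt{2\log(p/\eps)}$.
\end{condA}

\subsection{Convex penalized loss}

\begin{condB}
(i) The smallest eigenvalue of $G$ exceeds $1/\gamma$.

(ii) $\lam_1\ge\lam_2C_2+s\sigma\sqrt{(2/n)\log((p-d^o)/\eps)}$.

(iii) $|\beta^*_j|\ge\gamma\lam_1+\sigma\sqrt{(2v_j/n)\log(d^o/\eps)}$ for all
$j\in\cO$.
\end{condB}

\begin{theorem}\label{thm1}
Assume Condition \textup{(B$'$)(i)}, and let $\hbbeta$ minimize
$M(\cdot\,;\lam_1)$. Then
\begin{equation}\label{exact}
\supp(\hbbeta)=\cO\ \text{ and }\ \hbbeta=\hbbeta^o
\quad\Longleftrightarrow\quad \Omega\ \text{occurs}.
\end{equation}
If Conditions \textup{(A)} and \textup{(B$'$)(ii),\,(iii)} also hold, then
\begin{equation}\label{sel}
\rP\bigl(\supp(\hbbeta)\ne\cO\ \text{or}\ \hbbeta\ne\hbbeta^o\bigr)\le3\eps .
\end{equation}
If \textup{(B$'$)(iii)} is strengthened to
\begin{equation}\label{betamin}
\beta_*\ge\lam_2C_1+\gamma\lam_1+\sigma\max_{j\in\cO}\sqrt{(2v_j/n)\log(d^o/\eps)},
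\end{equation}
then
\begin{equation}\label{sign}
\rP\bigl(\sgn(\hbbeta)\ne\sgn(\bbeta^o)\ \text{or}\ \hbbeta\ne\hbbeta^o\bigr)\le3\eps .
\end{equation}
\end{theorem}

\subsection{The nonconvex case}

We now allow $G$ to be singular. The SRC, with a positive integer $d^*$ and
constants $0<c_*\le c^*<\infty$, requires that
\begin{equation}\label{SRC}
\text{the eigenvalues of $G_B$ lie in $[c_*,c^*]$ whenever } |B\cup\cO|\le d^* .
\end{equation}
We call a vector $\bb$ \emph{sparse} if $|\cO\cup\supp(\bb)|\le d^*$.

\begin{condC}
(i) The SRC (\ref{SRC}) holds with
\[
\gamma>1/c_*,\qquad d^*>(1+K)d^o,\qquad\text{where }
K=\frac{c^*-c_*}{4(c_*-1/\gamma)} .
\]

(ii) Parts (ii) and (iii) of Condition (B$'$) hold.
\end{condC}

\begin{theorem}\label{thm2}
Assume Condition \textup{(C$'$)(i)}.

\textup{(i)} Every path solution $\hbbeta$ satisfies (\ref{exact}). Under
Conditions \textup{(A)} and \textup{(C$'$)} it satisfies (\ref{sel}), and under
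(\ref{betamin}) in addition it satisfies (\ref{sign}).

\textup{(ii)} The statements in \textup{(i)} hold simultaneously for all sparse
critical points at level $\lam_1$, and in particular for all sparse local
minimizers of $M(\cdot\,;\lam_1)$.
\end{theorem}

Thus the nonconvex problem needs no larger penalty and no stronger signal than
the convex one. The key step concerns the set
\begin{equation}\label{E}
E(\bb,\lam)=\cO\cup\{j:|r_j(\bb)|+|b_j|/\gamma\ge\lam\},
\end{equation}
an analogue of the equicorrelation set of the LASSO [see, e.g., Tibshirani
(2013)]. For a critical point it contains the support, by (\ref{KKT2}), together
with every variable that is tied for entry.

\begin{lemma}\label{lem}
Assume Condition \textup{(C$'$)(i)} and suppose that $\Omega$ occurs. Let $\bb$ be
sparse and critical at level $\lam\ge\lam_1$.

\textup{(i)} If $\lam=\lam_1$, then $\bb=\hbbeta^o$.

\textup{(ii)} If $\lam>\lam_1$, then $|E(\bb,\lam)|<d^*$.
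\end{lemma}

Part (ii) prevents a path from leaving the sparse vectors, and part (i) identifies
its endpoint. Zhang (2010) showed that the MC$+$ path exists for almost all data.
The next fact is not needed for Theorem~\ref{thm2}. It shows that on $\Omega$ a
path solution exists for all data, including data with ties.

\begin{proposition}\label{prop}
Assume Condition \textup{(C$'$)(i)} and suppose that $\Omega$ occurs. Then there
is exactly one sparse critical point at each level $\lam\ge\lam_1$. It depends
continuously on $\lam$ and is zero for large $\lam$.
\end{proposition}

\subsection{The original conditions}\label{sec33}

Put $K_*=c^*/c_*-1/2$. Theorem~2 of HMLZ assumes Condition (A), the SRC
(\ref{SRC}) and
\begin{gather}
d^*\ge(1+K_*)d^o,\qquad \gamma\ge c_*^{-1}\sqrt{4+c_*/c^*},\label{H1}\\
\max\bigl\{1,\sqrt{c_*K_*/(K_*+1)}\bigr\}\lam_1\ge
\lam_2C_2+\sigma\sqrt{(2/n)\log(p/\eps)},\label{H2}\\
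|\beta^*_j|\ge2\gamma\sqrt{c^*}\lam_1+\sigma\sqrt{(2v_j/n)\log(d^o/\eps)},
\qquad j\in\cO.\label{H3}
\end{gather}
It asserts (\ref{sel}) for the MC$+$ estimator and for all sparse local
minimizers. It asserts (\ref{sign}) for the same estimators when (\ref{H3}) is
replaced by
\begin{equation}\label{H4}
\beta_*\ge\lam_2C_1+2\gamma\sqrt{c^*}\lam_1+\max_{j\in\cO}\sqrt{(2v_j/n)\log(d^o/\eps)} .
\end{equation}

\begin{corollary}\label{cor}
\textup{(i)} All of these assertions hold, with the other hypotheses unchanged,
once (\ref{H2}) is replaced by
\begin{equation}\label{H2new}
\lam_1\ge\lam_2C_2+\max\{1,s\}\,\sigma\sqrt{(2/n)\log(p/\eps)} .
\end{equation}

\textup{(ii)} We always have $s^2\le1+\lam_2\max_{j\notin\cO}L_{jj}$, and $s\le1$
if $\lam_2L_{\cO^c,\cO}=0$.
\end{corollary}

If $s\le1$ and $c_*K_*\le K_*+1$, then (\ref{H2new}) is the same as (\ref{H2}), and
we recover the theorem exactly as printed. The maximum in (\ref{H2}) appears to be
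a misprint for a minimum. On that reading, $s\le1$ alone is enough. In every case,
the SRC and (\ref{H1}) imply Condition (C$'$)(i), so the probability in
(\ref{sel}) for the MC$+$ estimator \emph{equals} $\rP(\Omega^c)$. No argument can
therefore give a better bound than $\rP(\Omega^c)$.

The following examples show that the corrections are necessary. In all of them,
$p=d^*=9$, $n\ge10$, the columns of $X$ are centered with $\Sigma=I$, $\gamma=3$,
and $\bveps\sim N(\bzero,\sigma^2I)$. The criterion is then strictly convex, so
there is no ambiguity about the estimator. We use the fact that, for a standard
normal $Z$ and fixed $0<\theta<1$,
\begin{equation}\label{tail}
\rP\bigl(|Z|>\sqrt{2\theta\log(9/\eps)}\bigr)=\eps^{\theta+o(1)}>3\eps
\qquad\text{for all sufficiently small }\eps .
\end{equation}

\begin{example}[The factor $s$]\label{ex1}
The proof in HMLZ takes the random part of $g_j$ to be $\bx_j'\bveps/n$, whereas it
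is $\bw_j'\bveps/n$; see (\ref{decomp}). Let the graph have just the two edges
$\{1,3\}$ and $\{2,3\}$, each with weight $1$. Take $\lam_2=1$ and
$\bbeta^o=(b,-b,0,\ldots,0)'$. The eigenvalues of $G$ take the values $1$, $2$ and
$4$. So the SRC and (\ref{H1}) hold with $c_*=1$, $c^*=4$ and $K_*=7/2$, and
$c_*K_*/(K_*+1)=7/9$. Also $C_2=0$, $C_1=b/2$ and $\bbeta^*=\bbeta^o/2$. The choice
\[
\lam_1=\sigma\sqrt{(9/7)(2/n)\log(9/\eps)}
\]
satisfies (\ref{H2}), whether it is read with a maximum or a minimum. Conditions
(\ref{H3}) and (\ref{H4}) hold for large $b$. However,
\[
g_3=\{\bx_3+(\bx_1+\bx_2)/2\}'\bveps/n\sim N\bigl(0,3\sigma^2/(2n)\bigr).
\]
Hence $\rP(|g_3|>\lam_1)$ is the probability in (\ref{tail}) with $\theta=6/7$. By
(\ref{exact}), both (\ref{sel}) and (\ref{sign}) fail for small $\eps$.
\end{example}

\begin{example}[The maximum in (\ref{H2})]\label{ex2}
Let the graph be three disjoint triangles with all adjacency coefficients equal to
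$-1$, and take $\lam_2=1$. Each diagonal block of $G$ is
$2I+\mathbf{1}\mathbf{1}'$, with eigenvalues $2$, $2$ and $5$. Let $\beta^o_j=b$ on
the first triangle and $\beta_j^o=0$ elsewhere. The SRC and (\ref{H1}) hold with
$c_*=2$, $c^*=5$ and $K_*=2$, and $c_*K_*/(K_*+1)=4/3$. Here $s=1$, $C_2=0$,
$C_1=4b/5$ and $\bbeta^*=\bbeta^o/5$. Thus (\ref{H2}) permits
\[
\lam_1=\sigma\sqrt{(3/4)(2/n)\log(9/\eps)},
\]
and (\ref{H3}) and (\ref{H4}) hold for large $b$. But $g_4\sim N(0,\sigma^2/n)$, so
(\ref{tail}) with $\theta=3/4$ again contradicts (\ref{sel}) and (\ref{sign}).
\end{example}

\begin{example}[The convex theorem]\label{ex3}
Theorem~1 of HMLZ differs from our Theorem~\ref{thm1} in its hypotheses as follows.
It has $1$ in place of $s$, it omits the term $\gamma\lam_1$ from (B$'$)(iii) and
(\ref{betamin}), and it omits $\sigma$ from (\ref{betamin}). Example~\ref{ex1}
shows that $s$ is needed. For the other two points, take $\lam_2=0$ and
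$\bbeta^o=(b,0,\ldots,0)'$. Without $\gamma\lam_1$, nothing bounds $\lam_1$ from
above, and $\rP(\hbbeta=\bzero)\to1$ as $\lam_1\to\infty$. With $\gamma\lam_1$ but
without $\sigma$, one may take $\lam_1=\sigma\sqrt{(2/n)\log(9/\eps)}$ and
$b=\gamma\lam_1+\sqrt{(2/n)\log(1/\eps)}$. As $\sigma\to\infty$, the probability
that $|\hbeta^o_1|<\gamma\lam_1$ tends to
$\rP(-6\sqrt{2\log(9/\eps)}<Z<0)$, which exceeds $3\eps$ for small $\eps$.
\end{example}

\section{Discussion}\label{sec4}

The simplification comes from using the signal strength at every level of the
path, including levels at which the oracle is not critical. The crude bound
$|r_j|\le\lam$ for a true variable must be balanced against the margin
$\lam-\lam_1$ for a false one. Their ratio diverges as $\lam\downarrow\lam_1$, which
forces a separate treatment of the last stretch of the path. The bound
$|r_j|\le\lam-\lam_1+|b_j-\hbeta^o_j|/\gamma$ used here removes that problem.

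The constants improve as well. The concavity requirement drops from
$\gamma\ge c_*^{-1}\sqrt{4+c_*/c^*}$ to $\gamma>1/c_*$, at the price of a large $K$
near the boundary. For $\gamma\ge2/c_*$, it suffices that
$d^*>d^o(c^*/c_*+1)/2$, compared with $d^*\ge d^o(c^*/c_*+1/2)$. The signal
threshold $2\gamma\sqrt{c^*}\lam_1$ becomes $\gamma\lam_1$. For $\lam_2=0$, this is
the threshold suggested by the heuristic discussion in Section~2.2 of Zhang (2010).

Like Theorem~2 of HMLZ, our nonconvex result concerns the MCP, and it concerns path
solutions and sparse local minimizers. It makes no claim about a global minimizer
that is not sparse.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the two theorems and the lemma first, and then Corollary~\ref{cor} and
Proposition~\ref{prop}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Adding $b_j^2/(2\gamma)$ to the $j$th integral in (\ref{M}) makes it convex in
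$b_j$. So under (B$'$)(i) the criterion is strongly convex, and its minimizer is its
only critical point. The equivalence (\ref{exact}) now follows from the description
of $\Omega$ in (\ref{Omega}).

The probability bound does not use convexity. Substituting
$\bz=G\bbeta^o-\lam_2L\bbeta^o+X'\bveps/n$ into the definitions gives
\begin{equation}\label{decomp}
\begin{aligned}
\hbbeta^o_\cO&=\bbeta^*_\cO+G_\cO^{-1}X_\cO'\bveps/n,\qquad
\bbeta^*_\cO=\bbeta^o_\cO-\lam_2G_\cO^{-1}L_\cO\bbeta^o_\cO,\\
g_j&=\lam_2(G_{j,\cO}G_\cO^{-1}L_\cO-L_{j,\cO})\bbeta^o_\cO+\bw_j'\bveps/n,
\qquad j\notin\cO .
\end{aligned}
\end{equation}
For $j\notin\cO$, the first term of $g_j$ is at most $\lam_2C_2$ in absolute value,
and $\|\bw_j/n\|\le s/\sqrt n$. Conditions (A) and (B$'$)(ii) thus give
$\rP(|g_j|>\lam_1)\le2\eps/(p-d^o)$. For $j\in\cO$, the difference
$\hbeta^o_j-\beta^*_j$ is a linear form in $\bveps$ whose coefficient vector has
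norm $\sqrt{v_j/n}$. Conditions (A) and (B$'$)(iii) thus give
$\rP(\sgn(\beta^*_j)\hbeta^o_j<\gamma\lam_1)\le\eps/d^o$. Summing over $j$,
\begin{equation}\label{prob}
\rP\bigl(\Omega\text{ occurs and }\sgn(\hbbeta^o)=\sgn(\bbeta^*)\bigr)\ge1-3\eps .
\end{equation}
This proves (\ref{sel}). By (\ref{decomp}),
$\|\bbeta^*-\bbeta^o\|_\infty=\lam_2C_1$. Hence (\ref{betamin}) implies both
(B$'$)(iii) and $\sgn(\bbeta^*)=\sgn(\bbeta^o)$, and (\ref{sign}) follows from
(\ref{prob}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
Write $\br=\br(\bb)$, $E=E(\bb,\lam)$ and
\[
\delta=\lam-\lam_1\ge0,\qquad a=c_*-1/\gamma>0,\qquad \bh=\bb-\hbbeta^o,\qquad
\bu=(G-c_*I)\bh=\bg-\br-c_*\bh .
\]
For $j\in\cO$, we have $g_j=0$ and $|b_j|\ge\gamma\lam_1-|h_j|$. So (\ref{KKT2})
gives $|r_j|\le\delta+|h_j|/\gamma$, and
\begin{equation}\label{true}
h_ju_j\le\delta|h_j|-ah_j^2\le\delta^2/(4a),\qquad j\in\cO .
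\end{equation}
For $j\in E\setminus\cO$, we have $h_j=b_j$ and $|g_j|\le\lam_1$. Let
$\tau_j=\sgn(b_j)$ if $b_j\ne0$. If $b_j=0$, then $|r_j|=\lam$, and we let
$\tau_j=\sgn(r_j)$. In both cases $\tau_jh_j=|h_j|$ and
$\tau_jr_j\ge\lam-|h_j|/\gamma$. Hence $-\tau_ju_j\ge\delta+a|h_j|$, and
\begin{equation}\label{false}
|u_j|\ge\delta,\qquad h_ju_j\le-ah_j^2,\qquad j\in E\setminus\cO .
\end{equation}

Take any $B$ with $\cO\cup\supp(\bb)\subseteq B\subseteq E$ and $|B|\le d^*$. Such
a set exists because $\bb$ is sparse. Since $\bh$ vanishes outside $B$, we have
$\bu_B=(G_B-c_*I)\bh_B$. The eigenvalues of this symmetric matrix lie in
$[0,c^*-c_*]$, so
\begin{equation}\label{eig}
\bh_B'\bu_B\ge0,\qquad \|\bu_B\|^2\le(c^*-c_*)\,\bh_B'\bu_B .
\end{equation}
If $\delta=0$, then (\ref{true})--(\ref{eig}) give
$0\le\bh_B'\bu_B\le-a\|\bh\|^2$, which proves (i). If $\delta>0$, they give
\[
(|B|-d^o)\,\delta^2\le\|\bu_B\|^2\le(c^*-c_*)\,d^o\,\frac{\delta^2}{4a}
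=Kd^o\delta^2 ,
\]
so $|B|\le(1+K)d^o<d^*$. If $E$ had $d^*$ or more elements, we could have chosen
$|B|=d^*$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If a critical point at level $\lam_1$ has support $\cO$ and equals $\hbbeta^o$, then
$\Omega$ occurs. Conversely, suppose that $\Omega$ occurs. By Lemma~\ref{lem}(i),
every sparse critical point at level $\lam_1$ equals $\hbbeta^o$, whose support is
$\cO$. To obtain (\ref{exact}), it remains to show that a path solution is sparse.

Take a curve as in (\ref{path}), and let
$T=\{t\in[0,1]:\bb(t)\text{ is sparse}\}$. This set contains $0$. It is closed,
because the sparse vectors form a finite union of subspaces. Let $t\in T$ with
$t<1$, and put $E=E(\bb(t),\lam(t))$. By Lemma~\ref{lem}(ii), $|E|<d^*$. For
$j\notin E$, the strict inequality $|r_j(\bb)|+|b_j|/\gamma<\lam$ holds at $t$, and
hence at all nearby points of the curve. By (\ref{KKT2}), these points are supported
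in $E\supseteq\cO$, so they are sparse. Thus $T\cap[0,1)$ is nonempty, open and
closed in $[0,1)$. It is therefore all of $[0,1)$, and $1\in T$ since $T$ is closed.

The bounds (\ref{sel}) and (\ref{sign}) now follow from (\ref{prob}), as in the proof
of Theorem~\ref{thm1}. They hold simultaneously for all the estimators concerned,
because the event in (\ref{prob}) does not depend on the estimator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By (\ref{H1}), $\gamma>2/c_*$, so $K\le(c^*/c_*-1)/2<K_*$. Hence
$d^*>(1+K)d^o$; for $d^o=0$ this is just $d^*\ge1$. So (C$'$)(i) holds. Clearly
(\ref{H2new}) implies (B$'$)(ii).

For the signal conditions we may assume $\cO\ne\varnothing$. Then
$c^*\ge G_{jj}\ge1$ for $j\in\cO$, so (\ref{H3}) implies (B$'$)(iii). Next,
$\Sigma_\cO\preceq G_\cO$ gives $v_j\le1/c_*$. Together with (\ref{H2new}) and
$\gamma c_*>1$, this yields
\[
\gamma\lam_1+\sigma\sqrt{(2v_j/n)\log(d^o/\eps)}
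\le\gamma\lam_1+\lam_1/\sqrt{c_*}
\le\gamma\lam_1(1+\sqrt{c_*})\le2\gamma\sqrt{c^*}\lam_1 .
\]
Thus (\ref{H4}) implies (\ref{betamin}), although it lacks the factor $\sigma$. Now
apply Theorem~\ref{thm2}.

(ii) Fix $j\notin\cO$ and let $\bt=G_\cO^{-1}G_{\cO,j}$. Since $\Sigma\preceq G$,
\[
\|\bw_j\|^2/n\le G_{jj}-2\bt'G_{\cO,j}+\bt'G_\cO\bt=G_{jj}-\bt'G_\cO\bt
\le1+\lam_2L_{jj}.
\]
If $\lam_2L_{\cO,j}=0$, then $\Sigma_{\cO,j}=G_\cO\bt$, and
$\|\bw_j\|^2/n=1-2\bt'G_\cO\bt+\bt'\Sigma_\cO\bt\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For $B\supseteq\cO$ with $|B|\le d^*$, the restriction of $M(\cdot\,;\lam)$ to
vectors supported in $B$ is strongly convex, uniformly in $\lam$. It therefore has a
unique critical point $\bb^B(\lam)$, which is continuous in $\lam$. Let $\Gamma$ be
the set of pairs $(\lam,\bb)$ with $\lam\ge\lam_1$ and $\bb$ sparse and critical at
level $\lam$. This set is closed and lies in the union of the finitely many graphs
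of the $\bb^B$. So it is compact over each compact interval of levels.

Let $(\lam,\bb)\in\Gamma$ with $\lam>\lam_1$, and put $E=E(\bb,\lam)$. By
Lemma~\ref{lem}(ii), $|E|<d^*$, so $\bb=\bb^E(\lam)$. The strict inequalities for
$j\notin E$ persist near $(\lam,\bb)$. They force nearby critical points to be
supported in $E$, and they make nearby points of the graph of $\bb^E$ critical for
the full problem. Thus $\Gamma$ coincides with this graph near $(\lam,\bb)$.

By compactness, the number of points of $\Gamma$ over $\lam$ is locally constant on
$(\lam_1,\infty)$, and hence constant. For $\lam\ge\|\bz\|_\infty$ the origin is
critical, so every $\bb^B(\lam)$ vanishes and the number is one. By
Lemma~\ref{lem}(i), the only point over $\lam_1$ is $\hbbeta^o$. So $\Gamma$ is the
graph of a function on $[\lam_1,\infty)$, which is continuous by compactness.
\end{proof}

\section*{References}
\begingroup\small
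\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bellec, P. C.} and \textsc{Zhang, C.-H.} (2021). Second-order Stein: SURE
for SURE and other applications in high-dimensional inference.
\textit{Ann. Statist.} \textbf{49} 1864--1903. arXiv:1811.04121.

\textsc{Bellec, P. C.} and \textsc{Zhang, C.-H.} (2022). De-biasing the lasso with
degrees-of-freedom adjustment. \textit{Bernoulli} \textbf{28} 713--743.
arXiv:1902.08885.

\textsc{Fan, J.} and \textsc{Li, R.} (2001). Variable selection via nonconcave
penalized likelihood and its oracle properties. \textit{J. Amer. Statist. Assoc.}
\textbf{96} 1348--1360.

\textsc{Fan, J.}, \textsc{Xue, L.} and \textsc{Zou, H.} (2014). Strong oracle
optimality of folded concave penalized estimation. \textit{Ann. Statist.}
\textbf{42} 819--849.

\textsc{Feng, L.} and \textsc{Zhang, C.-H.} (2019). Sorted concave penalized
regression. \textit{Ann. Statist.} \textbf{47} 3069--3098. arXiv:1712.09941.

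\textsc{Huang, J.}, \textsc{Ma, S.}, \textsc{Li, H.} and \textsc{Zhang, C.-H.}
(2011). The sparse Laplacian shrinkage estimator for high-dimensional regression.
\textit{Ann. Statist.} \textbf{39} 2021--2046. arXiv:1112.3450.

\textsc{Li, C.} and \textsc{Li, H.} (2008). Network-constrained regularization and
variable selection for analysis of genomic data. \textit{Bioinformatics}
\textbf{24} 1175--1182.

\textsc{Tibshirani, R.} (1996). Regression shrinkage and selection via the lasso.
\textit{J. Roy. Statist. Soc. Ser. B} \textbf{58} 267--288.

\textsc{Tibshirani, R. J.} (2013). The lasso problem and uniqueness.
\textit{Electron. J. Stat.} \textbf{7} 1456--1490.

\textsc{Wang, Z.}, \textsc{Liu, H.} and \textsc{Zhang, T.} (2014). Optimal
computational and statistical rates of convergence for sparse nonconvex learning
problems. \textit{Ann. Statist.} \textbf{42} 2164--2201.

\textsc{Zhang, C.-H.} (2010). Nearly unbiased variable selection under minimax
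concave penalty. \textit{Ann. Statist.} \textbf{38} 894--942. arXiv:1002.4734.

\textsc{Zhang, C.-H.} and \textsc{Huang, J.} (2008). The sparsity and bias of the
Lasso selection in high-dimensional linear regression. \textit{Ann. Statist.}
\textbf{36} 1567--1594.

\textsc{Zhang, C.-H.} and \textsc{Zhang, T.} (2012). A general theory of concave
regularization for high-dimensional sparse estimation problems.
\textit{Statist. Sci.} \textbf{27} 576--593. arXiv:1108.4988.

\endgroup
\end{document}
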